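# A Short Proof of Completeness for Skip-free Guarded Kleene Algebra with Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skip-free Guarded Kleene Algebra with Tests is an equational calculus for a class of while programs. Kappé, Schmid and Silva proved it complete for bisimilarity and for language equivalence, building on a difficult theorem of Grabmayer and Fokkink. In this paper, we prove both completeness results directly from the axioms. The proof uses a property of automata that guarantees unique solutions and passes to quotients by lifting paths.

## 1 Introduction

Guarded Kleene Algebra with Tests (GKAT) [12] is a calculus for programs built from sequencing, conditionals and while loops. Its original completeness theorem assumes an axiom scheme stating that guarded systems of equations, of any size, have at most one solution. Kappé, Schmid and Silva [6] showed that a single fixed-point rule, with no side condition, suffices for *skip-free* programs. They proved this for both bisimilarity and language equivalence.

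Their proof is long. It translates programs into one-free star expressions and applies the completeness theorem of Grabmayer and Fokkink [3]. It then reworks the proof of that theorem so that derivations can be translated back. A later proof for bisimilarity, by Kappé and Schmid [5], needs no translations. Both proofs import the hardest step of [3]: automata with a layered loop structure are closed under quotients by bisimilarity.

We give a proof that needs no layering. It uses the following condition, which we call *tameness*:

> Every set of transitions that contains an infinite path also contains a loop entry.

Since the condition concerns every set of transitions, it passes to a quotient by taking preimages. One structural induction shows that the automaton of expressions is tame. An induction on the number of transitions shows that finite tame automata have unique solutions. Both completeness theorems of [6] follow, for the same axioms and all skip-free expressions. No result from the literature is assumed.

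The next section illustrates the argument on an example.

## 2 Overview

**Two servers.** Consider two programs that read requests, warn about malformed ones, and serve the others.

```
while true do                     while true do
  read;                             read;
  while malformed do                if malformed then warn
    warn; read;                     else serve
  serve
```

Write $p,q,r$ for `read`, `warn`, `serve`, and $b$ for `malformed`. In skip-free GKAT, $e+_bf$ is a conditional, and $e^{(b)}f$ repeats $e$ while $b$ holds and then runs $f$. The two programs are

$$\bigl(p\cdot((qp)^{(b)}r)\bigr)^{(1)}0\qquad\text{and}\qquad\bigl(p\cdot(q+_br)\bigr)^{(1)}0 .$$

**Programs as equations.** Each program has a finite automaton, which can be read as a system of equations. After bisimilar states are merged, both servers give

$$x=py,\qquad y=qx+_brx .$$

Every execution from $y$ comes back to $x$, so $y$ can be expressed in terms of $x$ alone, as $(q+_br)x$. Substitution turns the transition from $x$ to $y$ into a self-loop, $x=p(q+_br)x$. The fixed-point rule solves this last equation.

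This suggests the strategy of [3]: solve the merged automaton, pull the solution back to the original automata, and show that those have only one solution.

**The obstacle.** Not every automaton can be solved [7], so we must explain why the merged one can. Merging need not respect the nesting of loops. In the first server, it identifies the head of the outer loop with a state inside the inner loop. Fokkink [1] met this phenomenon in his study of perpetual loops. In [3], it is handled by merging carefully chosen pairs of states one at a time, while maintaining a labelling that records the nesting.

**This paper.** We do not record the nesting. We show only that, whichever transitions remain to be eliminated, either they contain no cycle or one of them can be turned into a self-loop.

Section 3 recalls the calculus and states the two theorems. Section 4 defines tameness and proves it for expressions and quotients. Sections 5 and 6 prove completeness for bisimilarity and for language equivalence. Three routine lemmas are proved in Appendix A.

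## 3 Skip-free GKAT

The syntax, semantics and axioms in this section are those of [6].

**Expressions.** Fix finite sets $\Sigma$ of actions and $T$ of primitive tests. A *test* is a Boolean expression over $T$, taken up to the laws of Boolean algebra. The minimal nonzero tests are the *atoms*. They form a finite set $\mathsf{At}$ with join $1$. For each atom $\alpha$ and test $b$, exactly one of $\alpha\le b$ and $\alpha\le\bar b$ holds. Expressions are generated by

$$\mathsf{GExp}^-\ni e_1,e_2::=0\mid p\in\Sigma\mid e_1+_be_2\mid e_1\cdot e_2\mid e_1^{(b)}e_2 .$$

The symbol $\checkmark$ denotes successful termination and is not an expression. To save case distinctions, we let both $\checkmark\cdot e$ and $e\cdot\checkmark$ be notation for $e$.

### 3.1 Semantics

**Automata.** An *automaton* is a set $X$ of states with a map $X\to(\bot+\Sigma\times(\checkmark+X))^{\mathsf{At}}$. Thus a state $x$ either *rejects* an atom $\alpha$, or has exactly one *transition* $x\xrightarrow{\alpha\mid p}y$ on it, with $p\in\Sigma$ and $y\in\checkmark+X$.

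Expressions form an automaton under the rules below, in which $e'$ ranges over $\checkmark+\mathsf{GExp}^-$. An atom is rejected when no rule applies.

$$\frac{}{p\xrightarrow{\alpha\mid p}\checkmark}\qquad
\frac{e_1\xrightarrow{\alpha\mid p}e'\quad\alpha\le b}{e_1+_be_2\xrightarrow{\alpha\mid p}e'}\qquad
\frac{e_2\xrightarrow{\alpha\mid p}e'\quad\alpha\le\bar b}{e_1+_be_2\xrightarrow{\alpha\mid p}e'}$$

$$\frac{e_1\xrightarrow{\alpha\mid p}e'}{e_1e_2\xrightarrow{\alpha\mid p}e'e_2}\qquad
\frac{e_1\xrightarrow{\alpha\mid p}e'\quad\alpha\le b}{e_1^{(b)}e_2\xrightarrow{\alpha\mid p}e'\cdot(e_1^{(b)}e_2)}\qquad
\frac{e_2\xrightarrow{\alpha\mid p}e'\quad\alpha\le\bar b}{e_1^{(b)}e_2\xrightarrow{\alpha\mid p}e'}$$

**Lemma 3.1.** *Only finitely many expressions are reachable from a given expression.*

**Language semantics.** The language $\mathcal L(x)$ of a state consists of the words $\alpha_1p_1\cdots\alpha_np_n$ that label paths from $x$ to $\checkmark$. All such words are nonempty. We write $x\sim_{\mathcal L}y$ when $\mathcal L(x)=\mathcal L(y)$.

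**Bisimulation semantics.** A relation $R$ on states is a *bisimulation* if, whenever $x\mathrel Ry$ and $\alpha\in\mathsf{At}$, one of the following holds:

1. both $x$ and $y$ reject $\alpha$;
2. $x\xrightarrow{\alpha\mid p}\checkmark$ and $y\xrightarrow{\alpha\mid p}\checkmark$ for some $p$;
3. $x\xrightarrow{\alpha\mid p}x'$ and $y\xrightarrow{\alpha\mid p}y'$ for some $p$ and some $x'\mathrel Ry'$.

Bisimulations include the identity and are closed under converse, composition and union. So there is a largest one, *bisimilarity*, which is an equivalence relation and is written $\underline{\leftrightarrow}$.

Its classes $[x]$ form the *quotient automaton*. We put $[\checkmark]=\checkmark$. The class $[x]$ rejects $\alpha$ if $x$ does, and $[x]\xrightarrow{\alpha\mid p}[y]$ if $x\xrightarrow{\alpha\mid p}y$. By the definition of bisimulation, this does not depend on the representative $x$.

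### 3.2 Axioms

The inference system consists of equational logic and the following laws.

| Name | Law | Name | Law |
|---|---|---|---|
| (G0) | $x=x+_1y$ | (G6) | $0x=0$ |
| (G1) | $x=x+_bx$ | (†) | $x0=0$ |
| (G2) | $x+_by=y+_{\bar b}x$ | (G7) | $x(yz)=(xy)z$ |
| (G3) | $x+_b(y+_cz)=(x+_by)+_{b\vee c}z$ | (G8) | $(x+_by)z=xz+_byz$ |
| (FP) | $x^{(b)}y=x(x^{(b)}y)+_by$ | (RSP) | from $z=xz+_by$ infer $z=x^{(b)}y$ |

As in [6], $\equiv$ denotes provable equality, and $\equiv_\dagger$ denotes provable equality *without* (†). Our goal is to prove the following for all $e_1,e_2\in\mathsf{GExp}^-$.

**Theorem 3.2 (Completeness I).** *If $e_1\mathrel{\underline{\leftrightarrow}}e_2$, then $e_1\equiv_\dagger e_2$.*

**Theorem 3.3 (Completeness II).** *If $e_1\sim_{\mathcal L}e_2$, then $e_1\equiv e_2$.*

From here on, $\simeq$ stands for either $\equiv_\dagger$ or $\equiv$. To reason one atom at a time, we define

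$$e\simeq_\alpha f\quad\iff\quad e+_\alpha0\simeq f+_\alpha0 .$$

This is an equivalence relation containing $\simeq$.

**Lemma 3.4.** *Let $e,f,g\in\mathsf{GExp}^-$.*

1. *If $\alpha\le b$, then $e+_bf\simeq_\alpha e$. If $\alpha\le\bar b$, then $e+_bf\simeq_\alpha f$.*
2. *If $e\simeq_\alpha f$, then $eg\simeq_\alpha fg$.*
3. *If $e\simeq_\alpha f$ for every atom $\alpha$, then $e\simeq f$.*
4. *For any expressions $(d_\alpha)_{\alpha\in\mathsf{At}}$, there is an expression $d$ with $d\simeq_\alpha d_\alpha$ for every $\alpha$.*

Transitions give provable equations, as usual.

**Lemma 3.5.** *If $e\xrightarrow{\alpha\mid p}e'$, then $e\simeq_\alpha pe'$. If $e$ rejects $\alpha$, then $e\simeq_\alpha0$.*

## 4 Tame Automata

This section contains the combinatorial part of the proof and does not use the axioms.

Let $H$ be a set of transitions. An *$H$-run* is a path of transitions from $H$ that is either infinite or ends in $\checkmark$. A finite path that ends at a state is not a run, and the only run from $\checkmark$ is the empty path. For $y,z\in\checkmark+X$, define

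$$y\rhd_Hz\quad\iff\quad\text{every $H$-run from $y$ visits $z$.}$$

The starting point counts as visited, so $\rhd_H$ is reflexive. It is transitive because a suffix of a run is a run.

**Definition 4.1.** A *loop entry* of $H$ is a transition $x\xrightarrow{\alpha\mid p}y$ in $H$ such that $y\rhd_Hx$. An automaton is *tame* if every set $H$ of its transitions that contains an infinite path has a loop entry.

For example, an automaton with two states that can each move to the other and to $\checkmark$ is not tame. The four transitions contain an infinite path, but none of them is a loop entry.

The condition on $H$ mentions nothing outside $H$. Hence **tameness is preserved when states or transitions are removed**. The next lemma takes the place of the collapse theorem of [3].

**Lemma 4.2.** *The quotient of a tame automaton by bisimilarity is tame.*

*Proof.* Let $H$ be a set of transitions of the quotient that contains an infinite path. Let $H'$ consist of the transitions $x\xrightarrow{\alpha\mid p}y$ whose image $[x]\xrightarrow{\alpha\mid p}[y]$ is in $H$.

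For any state $x$, each transition out of $[x]$ is the image of a transition out of $x$. Lifting step by step, we see that every $H$-run from $[y]$ is the image of an $H'$-run from $y$, for any $y$.

In particular, $H'$ contains an infinite path, and so it has a loop entry $x\xrightarrow{\alpha\mid p}y$. Every $H$-run from $[y]$ is then the image of a run that visits $x$, and therefore visits $[x]$. Thus $[x]\xrightarrow{\alpha\mid p}[y]$ is a loop entry of $H$. ∎

Expressions are tame for the following reason. If $H$ has no loop entry, then, working outwards from the innermost loops, $H$ cannot contain any transition that starts an iteration. So no run goes on forever.

**Lemma 4.3.** *The automaton of expressions is tame.*

*Proof.* Let $H$ be a set of transitions with no loop entry, and write $\rhd$ for $\rhd_H$. We show that $e\rhd\checkmark$ for every expression $e$, which means that $H$ contains no infinite path.

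For $u\in\checkmark+\mathsf{GExp}^-$ and a possibly empty list of expressions $K=f_1,\dots,f_n$, put

$$u\langle K\rangle=(\cdots(uf_1)\cdots)f_n .$$

We have the syntactic identities $(uf)\langle K\rangle=u\langle f,K\rangle$ and $\checkmark\langle f,K\rangle=f\langle K\rangle$. By the rule for sequencing, the transitions out of $e\langle K\rangle$ are exactly the transitions $e\langle K\rangle\xrightarrow{\alpha\mid p}e'\langle K\rangle$ with $e\xrightarrow{\alpha\mid p}e'$.

We prove by induction on $e$ that, for every list $K$ and every transition $e\xrightarrow{\alpha\mid p}e'$ (in $H$ or not),

$$e'\langle K\rangle\rhd\checkmark\langle K\rangle .\tag{1}$$

Each run from $e\langle K\rangle$ starts with a step to some $e'\langle K\rangle$. So once (1) is known for $e$, we also have

$$e\langle K\rangle\rhd\checkmark\langle K\rangle .\tag{2}$$

- If $e=0$, there are no transitions. If $e=p$, then $e'=\checkmark$ and (1) holds by reflexivity.

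- If $e=e_1+_be_2$, then $e'$ is a successor of $e_1$ or of $e_2$, and the induction hypothesis applies.

- If $e=e_1e_2$, then $e'=e_1'e_2$ for a successor $e_1'$ of $e_1$. By (1) for $e_1$ and (2) for $e_2$,
$$e'\langle K\rangle=e_1'\langle e_2,K\rangle\rhd e_2\langle K\rangle\rhd\checkmark\langle K\rangle .$$

- Let $e=e_1^{(b)}e_2$. For transitions with $\alpha\le\bar b$, the target $e'$ is a successor of $e_2$, and (1) holds by induction. For transitions with $\alpha\le b$, we have $e'=e_1'e$ for a successor $e_1'$ of $e_1$, and (1) for $e_1$ gives
$$e'\langle K\rangle=e_1'\langle e,K\rangle\rhd e\langle K\rangle .\tag{3}$$
It follows that no transition out of $e\langle K\rangle$ with $\alpha\le b$ lies in $H$, since it would be a loop entry. Every $H$-run from $e\langle K\rangle$ therefore starts with an atom below $\bar b$, for which (1) is already proved. Hence $e\langle K\rangle\rhd\checkmark\langle K\rangle$. Together with (3), this proves (1) for $\alpha\le b$.

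Taking $K$ empty in (2) gives $e\rhd\checkmark$. ∎

## 5 Completeness for Bisimilarity

We now show that finite tame automata have unique solutions, and deduce Theorem 3.2. Each step of the argument preserves the set of solutions, so existence and uniqueness are proved together.

### 5.1 Systems of equations

During elimination, transitions acquire labels that are whole expressions. The next definition allows for this.

**Definition 5.1.** A *system* on a finite set $X$ has, for each $x\in X$ and $\alpha\in\mathsf{At}$, exactly one *edge* $x\xrightarrow{\alpha\mid c}y$, where $c\in\mathsf{GExp}^-$ and $y\in\checkmark+X$. The edge is *proper* if $y\ne x$. A map $s\colon X\to\mathsf{GExp}^-$, extended by $s(\checkmark)=\checkmark$, *satisfies* the edge if

$$s(x)\simeq_\alpha c\cdot s(y).$$

A *solution* is a map that satisfies every edge. Uniqueness of solutions is meant pointwise and up to $\simeq$.

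We view a finite automaton as a system by adding an edge $x\xrightarrow{\alpha\mid0}x$ whenever $x$ rejects $\alpha$. By (G6), this edge says that $s(x)\simeq_\alpha0$. Runs and $\rhd$ are defined for sets of edges just as for sets of transitions.

We first solve the equations of a state that has at most one successor besides itself. This is our only use of (RSP).

**Lemma 5.2.** *Given a test $b$ and expressions $(d_\alpha)_{\alpha\in\mathsf{At}}$, there is an expression $t$ such that, for all $g\in\mathsf{GExp}^-$ and $k\in\checkmark+\mathsf{GExp}^-$,*

$$g\simeq tk\quad\iff\quad
\begin{cases}g\simeq_\alpha d_\alpha g&\text{for all }\alpha\le b,\text{ and}\\ g\simeq_\alpha d_\alpha k&\text{for all }\alpha\le\bar b.\end{cases}$$

*Proof.* Choose $d$ by Lemma 3.4(4), and put $t=d^{(b)}d$. By Lemma 3.4(1)–(3), the right-hand side is equivalent to $g\simeq dg+_bdk$. By (FP), (G8) and (G7),

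$$tk\simeq(dt+_bd)k\simeq d(tk)+_bdk .$$

So $g\simeq tk$ implies $g\simeq dg+_bdk$. Conversely, if $g\simeq dg+_bdk$, then (RSP) applied to both $g$ and $tk$ gives $g\simeq d^{(b)}(dk)\simeq tk$. ∎

Back substitution extends this to all states whose runs pass through a common point.

**Lemma 5.3.** *Let $H$ be the set of proper edges of a system on $X$, let $z\in\checkmark+X$, and put*

$$U=\{y\in X\mid y\ne z\text{ and }y\rhd_Hz\}.$$

*There are expressions $(t_y)_{y\in U}$ such that a map $s$ satisfies all edges with source in $U$ if and only if $s(y)\simeq t_y\,s(z)$ for all $y\in U$.*

*Proof.* Suppose a proper edge leads from $y\in U$ to $y'$. Prefixing this edge to an $H$-run from $y'$ gives an $H$-run from $y$, which visits $z$. Since $y\ne z$, we get $y'\rhd_Hz$. Thus $y'\in U$ or $y'=z$; note that $\checkmark\rhd_Hz$ forces $z=\checkmark$.

Also, $U$ contains no cycle of proper edges, because repeating it would give a run that avoids $z$. We can therefore list $U$ as $y_1,\dots,y_n$ so that each proper edge from $y_i$ leads to $z$ or to some $y_j$ with $j<i$.

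Put $t_z=\checkmark$. By induction on $i$, we define $t_{y_i}$ and prove the equivalence with $\{y_1,\dots,y_i\}$ in place of $U$. The case $i=0$ is trivial.

For $i>0$, let $b$ be the join of the atoms whose edge at $y_i$ is not proper. For each edge $y_i\xrightarrow{\alpha\mid c}y'$, put

$$d_\alpha=\begin{cases}c&\text{if }y'=y_i,\\ c\,t_{y'}&\text{otherwise.}\end{cases}$$

Let $t_{y_i}$ be the expression that Lemma 5.2 gives for these data.

By the induction hypothesis, it suffices to consider maps $s$ with $s(y_j)\simeq t_{y_j}s(z)$ for all $j<i$. For such an $s$, each proper edge $y_i\xrightarrow{\alpha\mid c}y'$ has $c\,s(y')\simeq d_\alpha s(z)$, by (G7). So $s$ satisfies the edges from $y_i$ exactly when the right-hand side of Lemma 5.2 holds with $g=s(y_i)$ and $k=s(z)$. This is equivalent to $s(y_i)\simeq t_{y_i}s(z)$. ∎

### 5.2 Eliminating loops

**Theorem 5.4.** *Every finite tame automaton has a unique solution.*

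*Proof.* Let $X$ be the automaton. We prove the claim for every system on $X$ whose proper edges are all transitions of the automaton. We use induction on the size of the set $H$ of proper edges.

Suppose $H$ contains no infinite path. Then $y\rhd_H\checkmark$ for all $y\in X$. By Lemma 5.3 with $z=\checkmark$, a map $s$ is a solution if and only if $s(y)\simeq t_y$ for all $y\in X$. This gives both existence and uniqueness.

Otherwise, tameness provides a loop entry $x\xrightarrow{\alpha\mid p}y$ of $H$. Apply Lemma 5.3 with $z=x$. We have $y\ne x$ because the edge is proper, and $y\ne\checkmark$ because $y\rhd_Hx$. So $y\in U$. Form a new system by replacing

$$x\xrightarrow{\alpha\mid p}y\qquad\text{with}\qquad x\xrightarrow{\alpha\mid p\,t_y}x .$$

Since $x\notin U$, the two systems have the same edges with source in $U$. A solution $s$ of either system therefore has $s(y)\simeq t_y\,s(x)$, and hence $p\,s(y)\simeq(p\,t_y)\,s(x)$. So $s$ satisfies the old edge if and only if it satisfies the new one.

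The two systems thus have the same solutions. The new one has one proper edge fewer, and the induction hypothesis applies. ∎

**Corollary 5.5.** *Let $s$ be a solution of a finite tame automaton. If $x\mathrel{\underline{\leftrightarrow}}y$, then $s(x)\simeq s(y)$.*

*Proof.* By Lemma 4.2 and Theorem 5.4, the quotient has a solution $s'$. The quotient map preserves transitions and rejections, so $w\mapsto s'([w])$ solves the original automaton. By uniqueness,

$$s(x)\simeq s'([x])=s'([y])\simeq s(y).\qquad∎$$

The first completeness theorem follows.

**Theorem 3.2 (Completeness I).** *If $e_1\mathrel{\underline{\leftrightarrow}}e_2$, then $e_1\equiv_\dagger e_2$.*

*Proof.* Take $\simeq$ to be $\equiv_\dagger$. Let $X$ be the automaton of expressions reachable from $e_1$ or $e_2$ in zero or more steps. It is finite by Lemma 3.1 and tame by Lemma 4.3. By Lemma 3.5, the inclusion $X\hookrightarrow\mathsf{GExp}^-$ is a solution. Since $X$ is closed under transitions, $e_1$ and $e_2$ are bisimilar in $X$. Corollary 5.5 gives $e_1\equiv_\dagger e_2$. ∎

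## 6 Completeness for Language Equivalence

In this section, $\simeq$ is $\equiv$. Call a state *dead* if its language is empty. Following [12, 10, 6], we remove the transitions into dead states. Here this needs to be done only on automata, with no matching operation on expressions.

**Lemma 6.1.** *If an expression $e$ is dead, then $e\equiv0$.*

*Proof.* The expressions reachable from $e$ form a finite tame automaton with no transition to $\checkmark$. The inclusion is a solution by Lemma 3.5. The constant map $0$ is also a solution, because $0\equiv p0$ by (†). By Theorem 5.4, the two agree. ∎

Given an automaton $X$, let $\lfloor X\rfloor$ be the automaton on the same states in which every transition into a dead state is replaced by a rejection.

**Lemma 6.2.** *Language equivalence in $X$ is a bisimulation on $\lfloor X\rfloor$.*

*Proof.* All languages below are computed in $X$. Let $W$ be the set of words in $\mathcal L(x)$ that begin with $\alpha$. There are three possibilities in $\lfloor X\rfloor$.

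- If $x$ rejects $\alpha$, then $W=\emptyset$.
- If $x\xrightarrow{\alpha\mid p}\checkmark$, then $W=\{\alpha p\}$.
- If $x\xrightarrow{\alpha\mid p}x'$ for a state $x'$, then $W=\alpha p\,\mathcal L(x')$, where $\mathcal L(x')$ is a nonempty set of nonempty words.

So $W$ determines which case holds. It also determines $p$ in the last two cases, and $\mathcal L(x')$ in the last. States with the same language therefore meet the conditions for a bisimulation. ∎

**Theorem 3.3 (Completeness II).** *If $e_1\sim_{\mathcal L}e_2$, then $e_1\equiv e_2$.*

*Proof.* Let $X$ be the automaton of expressions reachable from $e_1$ or $e_2$. As before, it is finite and tame, and the inclusion solves it. Then $\lfloor X\rfloor$ is finite and tame as well.

The inclusion also solves $\lfloor X\rfloor$. Indeed, if $e\xrightarrow{\alpha\mid p}e'$ was removed, then $e\simeq_\alpha pe'\equiv p0\equiv0$ by Lemma 6.1 and (†).

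By Lemma 6.2, $e_1$ and $e_2$ are bisimilar in $\lfloor X\rfloor$. Corollary 5.5 gives $e_1\equiv e_2$. ∎

## 7 Related Work

Theorems 3.2 and 3.3 are due to Kappé, Schmid and Silva [6]. Proving completeness through unique solutions goes back to Salomaa [9] and Milner [8]. The route through the quotient in Corollary 5.5 is that of Grabmayer and Fokkink [3], stated abstractly by Schmid, Rot and Silva [11]. Lemmas 3.1, 3.4, 3.5, 6.1 and 6.2 are versions of standard facts about GKAT [12, 10, 6].

The closest antecedent of tameness is the *loop existence and elimination* property, LEE [2, 3]. It asks that some sequence of loop removals leave a graph with no infinite path. Our loop entries adapt the loop-entry transitions of that work, and the idea of eliminating them comes from there. Preservation of LEE under functional bisimulations is stated in [2]. The completeness proof in [3] uses a layered form of LEE, both to construct solutions and to handle the quotient. The relation $\rhd$ is a variant of postdominance in control-flow graphs, and Lemma 5.3 is ordinary back substitution.

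We make two changes to this approach. First, we ask for a loop entry in every set of transitions containing an infinite path, which reduces closure under quotients to the path lifting of Lemma 4.2. Second, we keep each eliminated transition as a self-loop labelled by an expression. Entries can then be eliminated in any order, with no layering and no separate uniqueness argument.

There are earlier simplifications. Kappé and Schmid [5] treat bisimilarity for many kinds of branching at once, including that of skip-free GKAT, and rely on the closure theorem of [3, 11]. Zhang and Liu [13] avoid pairwise merging and, like us, transfer loops along the quotient map. They do so by analysing a hierarchy of images of layered subcharts, and then convert the resulting LEE witness into a layered one. Van Hulst [4] gives a syntactic proof, using normal forms that permit cancellation and nested inductions on star depth and term structure. The last two works concern one-free star expressions, so they would still have to be transferred to skip-free GKAT.

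## 8 Discussion

Both completeness theorems for skip-free GKAT follow from three facts: expressions are tame, quotients of tame automata are tame, and finite tame automata have unique solutions.

The arguments of Section 4 make no essential use of determinism. We therefore expect them to shorten the proofs in [3] and [5] too, given a suitable version of Lemma 5.2. We have not worked this out here.

We make no claim about full GKAT. There, a loop body can finish without performing an action, so a loop can be left from several states, and the proof of Lemma 4.3 no longer applies.

## A Proofs for Section 3

**Proof of Lemma 3.1.** Define finite sets of expressions by $D(0)=D(p)=\emptyset$ and

$$\begin{aligned}
D(e_1+_be_2)&=D(e_1)\cup D(e_2),\\
D(e_1e_2)&=\{fe_2\mid f\in D(e_1)\}\cup\{e_2\}\cup D(e_2),\\
D(e)&=\{fe\mid f\in D(e_1)\}\cup\{e\}\cup D(e_2)\qquad\text{for }e=e_1^{(b)}e_2 .
\end{aligned}$$

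By induction on $e$ and inspection of the transition rules, every transition from $e$ or from a member of $D(e)$ leads into $\checkmark+D(e)$. So all expressions reachable from $e$ lie in $\{e\}\cup D(e)$. ∎

**Proof of Lemma 3.4.** By (G2), (G3) and (G2) again,

$$(e+_bf)+_cg\;\simeq\;g+_{\bar c}(f+_{\bar b}e)\;\simeq\;(g+_{\bar c}f)+_{\bar c\vee\bar b}e\;\simeq\;(f+_cg)+_{\bar c\vee\bar b}e .$$

If $c$ is an atom $\alpha\le\bar b$, the last guard is $1$ and (G0) applies. This gives the second case below, and the first follows from it by (G2):

$$(e+_bf)+_\alpha g\simeq\begin{cases}e+_\alpha g&\text{if }\alpha\le b,\\ f+_\alpha g&\text{if }\alpha\le\bar b.\end{cases}\tag{4}$$

*Item 1.* Take $g=0$ in (4).

*Item 2.* By (G6) and (G8), $eg+_\alpha0\simeq eg+_\alpha0g\simeq(e+_\alpha0)g$. The same holds for $f$, and the claim follows by congruence.

*Item 3.* Call a test $b$ *good* if $e+_bg\simeq f+_bg$ for all $g$. Every atom is good, because (4) and the hypothesis give

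$$e+_\alpha g\simeq(e+_\alpha0)+_\alpha g\simeq(f+_\alpha0)+_\alpha g\simeq f+_\alpha g .$$

If $b$ and $c$ are good, then so is $b\vee c$, because (G1) and (G3) give

$$e+_{b\vee c}g\simeq e+_b(e+_cg)\simeq f+_b(f+_cg)\simeq f+_{b\vee c}g .$$

Hence $1$ is good, and (G0) yields $e\simeq f$.

*Item 4.* List the atoms as $\alpha_1,\dots,\alpha_n$, and put

$$d=d_{\alpha_1}+_{\alpha_1}\bigl(d_{\alpha_2}+_{\alpha_2}\cdots(d_{\alpha_n}+_{\alpha_n}0)\bigr).$$

Repeated use of item 1 gives $d\simeq_{\alpha_i}d_{\alpha_i}$ for each $i$. ∎

**Proof of Lemma 3.5.** We use induction on $e$. The cases $0$ and $p$ are immediate, since $p\cdot\checkmark$ is $p$.

- For $e_1+_be_2$, apply Lemma 3.4(1) and the induction hypothesis for the branch that $\alpha$ selects.

- For $e_1e_2$, apply Lemma 3.4(2) to the induction hypothesis for $e_1$. If $e_1\xrightarrow{\alpha\mid p}e'$, this gives $e_1e_2\simeq_\alpha(pe')e_2\simeq p(e'e_2)$. If $e_1$ rejects $\alpha$, it gives $e_1e_2\simeq_\alpha0e_2\simeq0$.

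- For $e=e_1^{(b)}e_2$, (FP) gives $e\simeq e_1e+_be_2$. If $\alpha\le\bar b$, then $e\simeq_\alpha e_2$, and the induction hypothesis for $e_2$ applies. If $\alpha\le b$, then $e\simeq_\alpha e_1e$, and we argue as in the previous case, which used the hypothesis for $e_1$ only. ∎
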